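\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\pbad}{\mathbf{PBad}}
\newcommand{\mad}{\mathbf{Mad}}
\newcommand{\lmad}{\mathbf{LMad}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Pgl}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
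\newtheorem*{ntheorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{On powers and word complexity in continued fractions of potential
counterexamples to the $p$-adic Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be a counterexample to the $p$-adic Littlewood conjecture and let $w$
be a limit of shifts of its sequence of partial quotients. Badziahin proved
that the word complexity of $w$ satisfies $P(w,n)-n\to\infty$. We prove that
$P(w,n)-n\ge cn$ for all $n$, with an explicit $c>0$. We also prove that the
limit words of $x,px,\ldots,p^nx$ have at least $c'n^2$ different factors of
length $n$ in total, and that the continued fraction of $x$ contains no block
repeated more than a bounded number of times in a row. Finally we show that
the Thue--Morse word is never a limit word, which answers a question of
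Badziahin.
\end{abstract}

\section{Introduction}

Let $\|\cdot\|$ be the distance to the nearest integer. The following
conjecture is due to de~Mathan and Teuli\'e~\cite{MT}.

\begin{conjecture}[PLC]
For every prime $p$ and every real $x$ one has
$$
\liminf_{q\to\infty} q\cdot|q|_p\cdot\|qx\|=0 .
$$
\end{conjecture}

We fix $p$ throughout. A counterexample to PLC lies in one of the sets
$$
\mad_\delta:=\{x\in\RR\;:\; q\cdot|q|_p\cdot\|qx\|\ge\delta
\mbox{ for all } q\in\NN\},\qquad 0<\delta\le 1/2 .
$$
These sets contain no quadratic irrationals~\cite{MT} and have Hausdorff
dimension zero~\cite{EK}. If $x=[a_0;a_1,a_2,\ldots]\in\mad_\delta$ then
$a_i\le\delta^{-1}$ for $i\ge1$, so $w_{CF}(x):=a_1a_2\ldots$ is a word over a
finite alphabet. Write $\TT$ for the left shift. The limit points of the
sequence $\TT^nw_{CF}(x)$ are called the \emph{limit words} of $x$. The
\emph{complexity} $P(w,n)$ of a word $w$ is the number of its different
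factors of length $n$.

Three earlier results are closest to ours. They are due to Bugeaud, Drmota and
de~Mathan~\cite{BDM}, to Badziahin, Bugeaud, Einsiedler and
Kleinbock~\cite{BBEK}, and to Badziahin~\cite{B}. In each of them $x$ is a
counterexample to PLC.

\begin{ntheorem}[BDM]
For every non-empty finite word $u$ there is $m=m(x,u)$ such that $u^m$ is not
a factor of $w_{CF}(x)$.
\end{ntheorem}

\begin{ntheorem}[BBEK]
One has $P(w_{CF}(x),n)-n\to\infty$ and $\log P(w_{CF}(x),n)=o(n)$.
\end{ntheorem}

\begin{ntheorem}[B]
Every limit word $w$ of $x$ satisfies $P(w,n)-n\to\infty$.
\end{ntheorem}

Later work has restricted the base $p$ expansion of a
counterexample~\cite{BKN,BPZ} and has disproved the function field analogue of
PLC in odd characteristic~\cite{ANL,LS}. As far as we know, Theorem~B is still
the best lower bound for the complexity of the continued fraction.

In this paper we replace the divergence in Theorem~B by linear growth, and we
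make $m$ in Theorem~BDM independent of $u$. The numbers $p^kx$ are
counterexamples together with $x$, and for their limit words taken together we
get a quadratic lower bound. These results are stated in
Section~\ref{sec_res}. Section~\ref{sec_core} contains two core theorems on
$p$-adic points, which are proved in Section~\ref{sec_coreproof}. The
remaining sections prove the results on words.

\section{The sets $\lmad_\epsilon$ and the main results}\label{sec_res}

We use the setting of~\cite{B}. For $a\in\NN$ and a word $u=a_1\ldots a_n$ put
$$
A_a:=\begin{pmatrix}0&1\\1&a\end{pmatrix},\qquad A_u:=A_{a_1}\cdots A_{a_n}.
$$
The length of $u$ is $|u|$, and $w_n$ is the prefix of length $n$ of an
infinite word $w$. A point of $\PP^1_{\QQ_p}$ is written as a row vector
$\vx=(x_1,x_2)$, always normalised by $\max\{|x_1|_p,|x_2|_p\}=1$. Matrices
act on it from the right. For a real column vector $\vv$ we write $|\vv|$ for
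its maximum norm.

Let $0<\epsilon\le1$. The set $\pbad_\epsilon$ consists of the points $\vx$
such that
\begin{equation}\label{eq_pbad}
|\vx\vv|_p\ge\epsilon\,|\vv|^{-2}
\end{equation}
for all non-zero $\vv\in\ZZ^2$. The set $\lmad_\epsilon$ consists of the pairs
$(w,\vx)$, where $w=a_1a_2\ldots$ is a word over a finite subset of $\NN$ and
$\vx A_{w_n}\in\pbad_\epsilon$ for all $n\ge0$. It is invariant under
$\TT(w,\vx):=(\TT w,\vx A_{a_1})$, and it is closed once the alphabet is
fixed. (In~\cite{B} the alphabet is also bounded in terms of $\epsilon$. We do
not need that.) The union of these sets over all $\epsilon$ is $\lmad$.

To treat $x$ and its limit words at the same time we also allow rational
points. Define $\pbad^*_\epsilon\supset\pbad_\epsilon$ by
requiring~\eqref{eq_pbad} only when $\vx\vv\ne0$, and define
$\lmad^*_\epsilon\supset\lmad_\epsilon$ accordingly. The link with PLC is the
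following variant of~\cite[Propositions 1 and 2]{B}, proved at the end of this
section.

\begin{proposition}\label{prop_link}
Let $x\in\mad_\delta$. Then $(w_{CF}(x),(0,1))\in\lmad^*_{\delta/4}$, and for
every limit word $w$ of $x$ there is a point $\vx$ with
$(w,\vx)\in\lmad_{\delta/4}$.
\end{proposition}

From now on
$$
D=D(p,\epsilon):=\lceil 12\,p^5\epsilon^{-2}\rceil .
$$
Our first theorem strengthens~\cite[Theorem 2]{B}, where the conclusion is
that $P(w,n)-n$ is unbounded.

\begin{theorem}\label{th_linear}
Let $(w,\vx)\in\lmad^*_\epsilon$, where $w$ is not eventually periodic. Then
$$
P(w,n)\ge\bigl(1+D^{-4D}\bigr)\,n\qquad\mbox{for all } n\in\NN .
$$
\end{theorem}

The assumption on $w$ is necessary, since periodic words do occur in
$\lmad$~\cite[Theorem 1]{B}. One ingredient of the proof is a bound for
repetitions which does not depend on the repeated block.

\begin{theorem}\label{th_power}
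Let $(w,\vx)\in\lmad^*_\epsilon$, where $w$ is not eventually periodic. Then
$w$ has no factor of the form $u^D$ with $u$ non-empty.
\end{theorem}

\begin{corollary}\label{cor_plc}
Let $x\in\mad_\delta$ and $D=D(p,\delta/4)$. Let $w$ be either $w_{CF}(x)$ or
a limit word of $x$. Then $w$ contains no $D$-th power and
$P(w,n)\ge(1+D^{-4D})n$ for all $n$.
\end{corollary}

Indeed, $w_{CF}(x)$ is not eventually periodic by~\cite{MT}, so both theorems
apply to it. Its limit words then contain no $D$-th power, so they are not
eventually periodic either. In particular PLC holds for $x$ if the exponents
of the powers in $w_{CF}(x)$ are unbounded, or if some limit word has
$\liminf P(w,n)/n=1$.

If $x\in\mad_\delta$ then $p^kx\in\mad_\delta$ for every $k\ge0$, because
$q|q|_p$ does not change when $q$ is multiplied by $p$. Let $Q(x,n)$ be the
number of words of length $n$ which occur in a limit word of at least one of
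the numbers $x,px,\ldots,p^nx$. A priori these numbers could all have the same
limit words, and Theorem~B gives only $Q(x,n)-n\to\infty$.

\begin{theorem}\label{th_square}
For every $\delta>0$ there is $c(\delta)>0$ such that every $x\in\mad_\delta$
satisfies
$$
Q(x,n)\ge c(\delta)\,\frac{n^2}{\log p}\qquad\mbox{for all } n\in\NN .
$$
\end{theorem}

Next we consider the Thue--Morse word over two different letters $a,b\in\NN$.
This is the fixed point $w_{tm}=abbabaab\ldots$ of the substitution
$\mu:a\mapsto ab,\ b\mapsto ba$. It is not excluded by
Theorems~\ref{th_linear} and~\ref{th_power}. In~\cite[Section 2]{B} it is
asked whether $(w_{tm},\vx)\in\lmad$ for some $p$ and $\vx$.

\begin{theorem}\label{th_tm}
For every prime $p$, all $a\ne b$ and every $\vx\in\PP^1_{\QQ_p}$ one has
$(w_{tm},\vx)\notin\lmad$. Hence PLC holds for every $x$ such that $w_{CF}(x)$
contains arbitrarily long prefixes of $w_{tm}$.
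\end{theorem}

\noindent{\bf Remark.} We do not prove that $P(w,n)/n\to\infty$ for an
individual limit word, and the constant in Theorem~\ref{th_linear} depends on
$p$ and $\epsilon$. Nor do we decide whether $\lmad$ has infinite minimal
subsets, as asked in~\cite{B}. For comparison with Theorem~\ref{th_square},
the table of Hankel determinants of the function field counterexample
in~\cite{ANL} is generated by a two-dimensional substitution, so it has only
$O(n^2)$ different $n\times n$ blocks. This suggests, without proving it, that
$2$ is the natural exponent.

\begin{proof}[Proof of Proposition~\ref{prop_link}]
Let $q_n$ be the denominators of the convergents of $x$, with $q_{-1}=0$. The
prefix of length $n$ of $w_{CF}(x)$ sends $(0,1)$ to $(q_{n-1},q_n)$. Let
$\vv\in\ZZ^2$ and suppose that $q:=|(q_{n-1},q_n)\vv|$ is not zero. Then
$q\le2|\vv|q_n$ and $\|qx\|\le2|\vv|/q_n$. Hence
$\delta\le4|\vv|^2|q|_p$, which is the first claim. The points
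$(q_{n-1},q_n)$ are pairwise different, so a given $\vv\ne0$ gives $q=0$ for
at most one $n$. All their limit points therefore lie in $\pbad_{\delta/4}$.
The second claim now follows from the compactness of $\PP^1_{\QQ_p}$ and the
continuity of $\TT$.
\end{proof}

\section{Core results}\label{sec_core}

The formula $d(\vx,\vy):=|\det(\vx,\vy)|_p$ defines an ultrametric on
$\PP^1_{\QQ_p}$. The group $\Sl_2^\pm(\ZZ_p)$ of matrices with determinant
$\pm1$ acts by isometries. All balls below are closed, and their radii are
negative powers of $p$. A ball of radius $r$ is a disjoint union of $p^s$
balls of radius $rp^{-s}$.

For a subgroup $G$ of $\Sl_2^\pm(\ZZ_p)$ let $G_0$ consist of its elements
congruent to $\Id$ modulo $2p\ZZ_p$. The index of $G_0$ in $G$ is at most
$2(p^3-p)$ for odd $p$ and at most $96$ for $p=2$. In both cases it is at most
$12p^3$. Put
$$
r(G,\vx):=\max_{A\in G_0}d(\vx A,\vx)\le p^{-1}.
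$$

\begin{theorem}\label{th_core}
Let $G$ be any subgroup of $\Sl_2^\pm(\ZZ_p)$, let $\vx\in\PP^1_{\QQ_p}$ and
$r=r(G,\vx)$. If $r=0$ then the orbit $\vx G$ has at most $12p^3$ points. If
$r>0$ then the closure of $\vx G$ is a disjoint union of at most
$$
\frac{12p^5}{\epsilon\max\{\epsilon,r\}}\le D
$$
balls of the same radius $\rho\ge p^{-2}\epsilon^2r$. The group $G$ permutes
these balls transitively, and one of them does not meet $\pbad^*_\epsilon$.
\end{theorem}

The balls may be extremely small, but their number is bounded independently of
$G$ and $\vx$. This is why the theorem can be applied to blocks of unbounded
length. For cyclic groups it gives the following.

\begin{corollary}\label{cor_cyclic}
Let $A\in\Sl_2^\pm(\ZZ_p)$ and $r=r(\langle A\rangle,\vx)$. Suppose that the
distances between the points $\vx,\vx A,\ldots,\vx A^m$ exceed $p^{-k}$, and
that each of these points is within $p^{-k}$ of a point of
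$\pbad^*_\epsilon$. Then $m\,\epsilon\max\{\epsilon,r\}<12p^5$.
\end{corollary}

\begin{proof}
If $r=0$ then $m<12p^3$. Let $r>0$, and suppose that $m$ is at least the
number of balls in Theorem~\ref{th_core}. Then two of the points lie in the
same ball, so $\rho>p^{-k}$. As $A$ permutes the balls cyclically, each ball
contains one of the points. So each ball meets $\pbad^*_\epsilon$, which is
false.
\end{proof}

The core result~\cite[Theorem 5]{B}, which develops an idea from~\cite{BDM},
concerns the same situation for diagonalisable $A$ whose eigenvalues are not
roots of unity. It gives $\epsilon\ll m^{-1/2}$ with a constant depending on
$A$ and $\vx$. In Corollary~\ref{cor_cyclic} this constant depends only on
$p$. For fixed $A$ and $\vx$ with $r>0$ the bound improves to
$\epsilon\ll m^{-1}$, which~\cite[Theorem 6]{B} gives for lower triangular
unipotent matrices.

Our second core result deals with the finite orbits. Call $\vx$
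\emph{quadratic} if it is proportional to $(\xi,1)$, where $\xi\in\QQ_p$ has
degree two over $\QQ$.

\begin{theorem}\label{th_quad}
If $(w,\vx)\in\lmad^*_\epsilon$ and $\vx$ is quadratic, then $w$ is eventually
periodic.
\end{theorem}

\section{Proof of Theorems \ref{th_core} and \ref{th_quad}}
\label{sec_coreproof}

We first show that $\pbad^*_\epsilon$ has holes of a definite relative size at
every scale.

\begin{lemma}\label{lem_hole}
Every ball $B$ of radius $r$ contains a ball of radius
$\rho\ge p^{-2}\epsilon r\max\{\epsilon,r\}$ which does not meet
$\pbad^*_\epsilon$.
\end{lemma}

\begin{proof}
Put $\sigma=\epsilon r\max\{\epsilon,r\}\le r$. We may assume that $B$
contains a point $\vx\in\pbad^*_\epsilon$. Let
$\Lambda=\{\vv\in\ZZ^2:|\vx\vv|_p\le r\}$. The group $\ZZ^2/\Lambda$ is cyclic
of order $r^{-1}$, so $\Lambda\not\subset p\ZZ^2$. In dimension two the
successive minima are attained on a basis. By Minkowski's second theorem
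$\Lambda$ therefore has a basis $\vv_1,\vv_2$ with $|\vv_1|\le|\vv_2|$ and
$|\vv_1||\vv_2|\le r^{-1}$.

If $\vv_1\notin p\ZZ^2$, put $\vv=\vv_1$. Then $|\vv|^2\le r^{-1}$. Otherwise
put $\vv=\vv_2\notin p\ZZ^2$. In this case $\vx\vv_1\ne0$, since
$\vv_1/p\notin\Lambda$. So~\eqref{eq_pbad} gives
$|\vv_1|^2\ge\max\{\epsilon/r,1\}$, and hence
$|\vv|^{-2}\ge r\max\{\epsilon,r\}$. In both cases
$\epsilon|\vv|^{-2}\ge\sigma$.

Write $\vv=(a,b)^T$ and $\vz=(-b,a)$. This vector is normalised, and
$d(\vy,\vz)=|\vy\vv|_p$ for all $\vy$. Thus $\vz\in B$, and no point $\vy$
with $0<d(\vy,\vz)<\sigma$ lies in $\pbad^*_\epsilon$. Let $\rho$ be the power
of $p$ with $p^{-2}\sigma\le\rho<p^{-1}\sigma$. Any ball of radius $\rho$
whose centre is at distance $p\rho$ from $\vz$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_core}]
If $r=0$ then $G_0$ fixes $\vx$, and the claim follows from the bound for its
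index. Let $r>0$, and take $A=\Id+2pX\in G_0$ with $d(\vx A,\vx)=r$. By the
Cayley--Hamilton theorem $X^i=\alpha_iX+\beta_i\Id$ with
$\alpha_i,\beta_i\in\ZZ_p$. Hence for $j\ge1$
$$
\det(\vx A^j,\vx)=\det(\vx A,\vx)\cdot j\cdot
\Bigl(1+\sum_{i=2}^j\binom{j-1}{i-1}\frac{(2p)^{i-1}}{i}\,\alpha_i\Bigr).
$$
Since $|(2p)^{i-1}/i|_p<1$ for $i\ge2$, we get $d(\vx A^j,\vx)=|j|_p\,r$. So
for every $s$ the points $\vx A^j$ with $0\le j<p^s$ lie in different balls of
radius $rp^{-s}$. It follows that the closure of $\vx G_0$ is the whole ball
of radius $r$ about $\vx$.

The closure of $\vx G$ is therefore a union of at most $12p^3$ balls of radius
$r$. Split them into balls of the radius $\rho$ given by Lemma~\ref{lem_hole}
for one of them. This gives at most $12p^3r/\rho$ balls, one of which misses
$\pbad^*_\epsilon$. Each of them meets $\vx G$, so $G$ permutes them
transitively.
\end{proof}

The next proof uses units in the manner of the isolation theorem of Cassels
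and Swinnerton-Dyer~\cite{CSD}.

\begin{proof}[Proof of Theorem~\ref{th_quad}]
Let $K=\QQ(\xi)=\QQ(\sqrt m)\subset\QQ_p$ with $m\in\ZZ$. Denote the
conjugation of $K$ by $z\mapsto z'$ and its ring of integers by $O_K$. The
prime $p$ splits in $K$. Let $\pi$ generate a positive power of the prime
ideal $\{z\in O_K:|z|_p<1\}$. Then $|\pi|_p\cdot|\pi\pi'|=1$ and
$|\pi/\pi'|_p<1$. Choose $f\in\NN$ with $fO_K\subset\ZZ\xi+\ZZ$.

For $\vv=(a,b)^T$ let $F(\vv)=(a\xi+b)(a\xi'+b)$. This is a quadratic form
with rational coefficients. Consider the integer vectors $\vv$ given by
$$
a\xi+b=f\,\pi^k\eta\,(\sqrt m)^i,\qquad
k\ge0,\quad\eta\in O_K^\times,\quad i\in\{0,1\}.
$$
They satisfy $0<|\vx\vv|_p\le|a\xi+b|_p\le f^2|m|/|F(\vv)|$. We
apply~\eqref{eq_pbad} to the point $\vx A_{w_n}$ and the vector
$A_{w_n}^{-1}\vv$ and get
\begin{equation}\label{eq_form}
|A_{w_n}^{-1}\vv|^2\ge\frac{\epsilon}{f^2|m|}\,|F(\vv)|
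\qquad\mbox{for all } n\ge0 .
\end{equation}

We claim that the directions of these vectors are dense in $\PP^1_\RR$. Embed
$K$ in $\CC$. The map $(a:b)\mapsto(a\xi+b)/(a\xi'+b)$ is a homeomorphism of
$\PP^1_\RR$ onto the unit circle if $m<0$, and onto $\RR\cup\{\infty\}$ if
$m>0$. It sends our vectors to the numbers $\pm(\pi/\pi')^k\eta/\eta'$. No
positive power of $\pi/\pi'$ is a unit. So for $m<0$ the number $\pi/\pi'$ is
not a root of unity. For $m>0$ and a fundamental unit $\eta$, the numbers
$\log|\pi/\pi'|$ and $\log|\eta/\eta'|$ are linearly independent over $\QQ$.
In both cases the claim follows.

By homogeneity and continuity, \eqref{eq_form} holds for all $\vv\in\RR^2$.
Take $\vv=(y,1)^T$, where $y=[0;a_1,a_2,\ldots]$ and $w=a_1a_2\ldots$. Up to
sign, the entries of $A_{w_n}^{-1}\vv$ are $q_ny-p_n$ and
$q_{n-1}y-p_{n-1}$, where $p_n/q_n$ are the convergents of $y$. They tend to
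zero, so $F(\vv)=0$. Thus $y$ is quadratic, and $w$ is eventually periodic by
Lagrange's theorem.
\end{proof}

\section{Actions on finite sets. Proof of Theorem~\ref{th_power}}

Together the two core theorems give a purely combinatorial restriction on $w$.

\begin{proposition}\label{prop_action}
Let $(w,\vx)\in\lmad^*_\epsilon$, where $w$ is not eventually periodic. Let
$u_1,\ldots,u_s$ be non-empty words, and let $G$ be generated by
$A_{u_1},\ldots,A_{u_s}$. Then there are a transitive action of $G$ on a set
$\Omega$ with at most $D$ elements, and elements $\omega_0,\omega_1\in\Omega$,
such that $\omega_0A_v\ne\omega_1$ for every prefix $v$ of $w$ which is a
concatenation of the words $u_i$.
\end{proposition}

\begin{proof}
For a non-empty word $u$ the matrix $A_u$ has determinant $\pm1$ and an
eigenvalue greater than one. Its eigenvalues are therefore irrational, and its
fixed points in $\PP^1_{\QQ_p}$ are quadratic. By Theorem~\ref{th_quad} no
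positive power of $A_{u_1}$ fixes $\vx$, so $\vx G$ is infinite. Let $\Omega$
be the set of balls in Theorem~\ref{th_core}. Let $\omega_0$ be the ball
containing $\vx$, and $\omega_1$ a ball which misses $\pbad^*_\epsilon$. The
ball $\omega_0A_v$ contains the point $\vx A_v\in\pbad^*_\epsilon$, so it is
not $\omega_1$.
\end{proof}

Since $\lmad^*_\epsilon$ is invariant under $\TT$, the proposition also
applies to every tail $\TT^nw$.

\begin{proof}[Proof of Theorem~\ref{th_power}]
Suppose that a tail of $w$ begins with $u^D$, and apply
Proposition~\ref{prop_action} to this tail and the single word $u$. The matrix
$A_u$ permutes $\Omega$ cyclically, so $\omega_0A_u^j=\omega_1$ for some
$0\le j<D$. This is a contradiction.
\end{proof}

\section{Words of low complexity. Proof of Theorem~\ref{th_linear}}

In this section $(w,\vx)\in\lmad^*_\epsilon$ and $w$ is not eventually
periodic. A factor of $w$ is \emph{right special} if it can be followed by two
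different letters. Put $P(w,0)=1$ and $s(n)=P(w,n+1)-P(w,n)$. Then $s(n)$ is
at least the number of right special factors of length $n$, and by the
Morse--Hedlund theorem there is always at least one
(see~\cite[Chapter 1]{Lo}).

By a \emph{$(u,v)$-factorisation} we mean a decomposition of a tail of $w$
into blocks $u$ and $v$, where these words begin with different letters. As
$w$ is not eventually periodic, each of $uv$ and $vu$ occurs infinitely often
as a pair of consecutive blocks. We call the factorisation \emph{full} if the
same is true of $uu$ and $vv$.

\begin{lemma}\label{lem_full}
If $w$ has a full $(u,v)$-factorisation, then $s(n)\ge2$ for at least
$\min\{|u|,|v|\}$ values of $n<3\max\{|u|,|v|\}$.
\end{lemma}

\begin{proof}
Let $z$ be the longest common suffix of all left-infinite concatenations of
$u$ and $v$. Since $uv\ne vu$, we have $|z|<|u|+|v|$. Each such concatenation
ends with $zu$ or $zv$, so the longest common suffix of $zu$ and $zv$ is $z$.
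The words $zuu$, $zuv$, $zvu$ and $zvv$ are factors of $w$. Hence $zu$ and
$zv$ are right special. For $|z|<n\le|z|+\min\{|u|,|v|\}$ their suffixes of
length $n$ are two different right special factors.
\end{proof}

A factorisation which is not full can be made coarser, as in the classical
desubstitution of Sturmian words~\cite[Chapter 2]{Lo}. If $vv$ occurs only
finitely often, we pass to a further tail and merge each $v$ with the
following $u$. This gives a $(u,vu)$-factorisation, and we call it a move of
\emph{type 1}. Otherwise $uu$ occurs only finitely often, and a move of
\emph{type 2} gives a $(uv,v)$-factorisation. For a Sturmian word this process
never ends. For our word $w$ it ends after a bounded number of moves.

\begin{lemma}\label{lem_stop}
Starting from any $(u,v)$-factorisation, the moves lead to a full
factorisation whose blocks have lengths between $\min\{|u|,|v|\}$ and
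$D^{4D-7}\max\{|u|,|v|\}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop_action} to the initial tail and the two initial
blocks. Label each boundary between blocks by $\omega_0A_y$, where $y$ is the
part of the initial tail before this boundary. The label $\omega_1$ never
appears. The moves only delete boundaries, and they do not change the group
$G$ generated by the matrices of the two blocks.

At a stage with blocks $u,v$, let $U$ be the set of labels which appear
infinitely often at the start of a block $u$. Define $V$ in the same way for
$v$. These sets are non-empty and do not contain $\omega_1$. The end of one
block is the start of the next, so
\begin{equation}\label{eq_flow}
U\cup V=UA_u\cup VA_v .
\end{equation}
After a move of type 1 the new sets $U',V'$ satisfy $V'=V$ and
$U=U'\cup VA_v$. Thus $\#U+\#V$ does not increase. Call the move \emph{idle}
if this number stays the same. An idle move of type 1 does not change $U$ or
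$V$, and it implies $VA_v\subset U$. Symmetrically, an idle move of type 2
does not change $U$ or $V$, and it implies $UA_u\subset V$.

We claim that two consecutive moves of different types cannot both be idle. By
symmetry suppose that they are $(u,v)\to(u,vu)\to(uvu,vu)$. If both are idle
then $VA_v\subset U$ and $UA_u\subset V$. The matrices act as permutations, so
both inclusions are equalities. Now~\eqref{eq_flow} at the middle stage reads
$$
U\cup V=UA_u\cup VA_vA_u=V .
$$
Since $\#U=\#V$, we get $U=V$. This non-empty proper subset of $\Omega$ is
invariant under $A_u$ and $A_v$, and hence under $G$. That contradicts
transitivity and proves the claim.

We always have $2\le\#U+\#V\le2D-2$, so at most $2D-4$ moves are not idle.
Each of them belongs to at most two pairs of consecutive moves. By the claim
the type changes at most $4D-8$ times, so there are at most $4D-7$ runs of
moves of equal type. A run of $j$ moves replaces $(u,v)$ by $(u,vu^j)$ or
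$(uv^j,v)$. By Theorem~\ref{th_power} we have $j<D$, so the run multiplies the
length of the longer block by at most $D$. Hence the process ends, with the
stated upper bound. The lower bound holds because blocks never become shorter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_linear}]
Fix $N\in\NN$ and put $g=P(w,N)-N\ge1$. Since
$\sum_{n=0}^{N-1}(s(n)-1)=g-1$, we have
\begin{equation}\label{eq_few}
\#\{n<N\;:\;s(n)\ge2\}\le g-1 .
\end{equation}
Suppose that $N>D^{4D}g$. By~\eqref{eq_few} there is $n$ with
$Dg\le n<(D+1)g$ and $s(n)=1$. So there is only one right special factor $b$
of length $n$, and exactly two letters can follow it. It occurs infinitely
often, since otherwise $w$ would be eventually periodic.

Cut $w$ at the end of every occurrence of $b$. Any factor of length $n$ other
than $b$ determines the next letter, and hence the whole word up to the next
cut. Therefore a piece between consecutive cuts is determined by its first
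letter, and we get a $(u,v)$-factorisation. For the same reason, the factors
of length $n$ which end at different letters of one piece are different. So
$$
\max\{|u|,|v|\}\le P(w,n)\le n+g<(D+2)g .
$$
On the other hand the factor $bu$ begins and ends with $b$, so it has period
$|u|$. Theorem~\ref{th_power} gives $n+|u|<D|u|$, and hence $|u|>g$. Similarly
$|v|>g$.

By Lemmas~\ref{lem_stop} and~\ref{lem_full}, $s(n')\ge2$ for more than $g$
values of $n'<3D^{4D-7}(D+2)g<N$. This contradicts~\eqref{eq_few}. Thus
$g\ge D^{-4D}N$.
\end{proof}

\section{Limit words of $p^kx$. Proof of Theorem~\ref{th_square}}

We shall find a right special word for $x$, transport it to each $p^kx$, and
show that only boundedly many of the resulting words can coincide. In this
section $x\in\mad_\delta$, and implied constants depend only on $\delta$.
Matrices act on $\RR\cup\{\infty\}$ from the left by M\"obius maps, and
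$\Delta_k:=\mathrm{diag}(p^k,1)$. Let $\LL_k$ be the set of words which occur
infinitely often in $w_{CF}(p^kx)$. These are exactly the factors of the limit
words of $p^kx$, and their letters are at most $\delta^{-1}$.

For an irrational $y=[a_0;a_1,\ldots]$ let $g_i\in\Gl_2(\ZZ)$ be the result of
applying the maps $z\mapsto1/(z-a_j)$ for $j=0,\ldots,i$ in turn. Then
$$
g_iy=[a_{i+1};a_{i+2},\ldots],\qquad g_i\infty=-[0;a_i,\ldots,a_1].
$$
Call a pair $(\beta,\alpha)$ \emph{reduced} if $-1<\beta<0$ and $\alpha>1$. We
use two classical facts.
\begin{itemize}
\item[(F1)] If $h\in\Gl_2(\ZZ)$ and $(h\infty,hy)$ is reduced, then
$h=\pm g_i$ for some $i$ \cite[Theorem 172]{HW}.
\item[(F2)] If $z\ne y$ is real, then $(g_iz,g_iy)$ is reduced for large $i$.
Indeed, $g_iz=-(q_{i-1}z-p_{i-1})/(q_iz-p_i)$ is eventually negative, and then
$-1<g_{i+1}z<0$.
\end{itemize}
Let $\GG_k$ be the set of pairs of different points of $\RR\cup\{\infty\}$
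which are limits of $(h_i\infty,h_i(p^kx))$ for some sequence of different
matrices $h_i\in\Gl_2(\ZZ)$. It is invariant under $\Gl_2(\ZZ)$.

\begin{lemma}\label{lem_pairs}
Let $(\beta,\alpha)\in\GG_k$. Then $\alpha$ and $\beta$ are irrational real
numbers, and
\begin{equation}\label{eq_markov}
|q\alpha-s|\cdot|q\beta-s|\ge\delta\,|\alpha-\beta|
\qquad\mbox{for all } q\in\NN,\ s\in\ZZ .
\end{equation}
If the pair is reduced, with $\alpha=[b_1;b_2,\ldots]$ and
$\beta=-[0;b_0,b_{-1},\ldots]$, then every finite factor of
$\ldots b_{-1}b_0b_1b_2\ldots$ lies in $\LL_k$.
\end{lemma}

\begin{proof}
Fix a non-zero $\vv\in\ZZ^2$. In homogeneous coordinates the quantity
$$
|\det(\vv,\alpha)\det(\vv,\beta)|\,/\,|\det(\alpha,\beta)|
$$
is continuous in $(\beta,\alpha)$. It does not change when a matrix from
$\Gl_2(\ZZ)$ is applied to all three arguments. For the pair $(\infty,p^kx)$
and the vector $(s,q)^T$ it equals $|q|\,|qp^kx-s|$, which is at least
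$\delta$ unless $q=0$. So for $(h_i\infty,h_i(p^kx))$ and $\vv$ it is at least
$\delta$ unless $\vv$ represents $h_i\infty$. If that happened infinitely
often, then along a subsequence we would have $h_iz=h(\pm z+n_i)$ with a fixed
$h$ and $|n_i|\to\infty$, and so $\alpha=\beta$. Hence the quantity is at
least $\delta$ in the limit. This proves the first two claims.

If $(\beta,\alpha)$ is reduced, then for large $i$ (F1) shows that
$h_i=\pm g_{m_i}$, taken for $y=p^kx$, with $m_i\to\infty$. Since $\alpha$ and
$\beta$ are irrational, any fixed number of initial partial quotients of
$h_i(p^kx)$ and $-h_i\infty$ eventually agree with those of $\alpha$ and
$-\beta$. This proves the last claim.
\end{proof}

\begin{lemma}\label{lem_fork}
For every $K\ge0$ there are real numbers $\beta$ and $\alpha\ne\alpha'$ such
that $(p^k\beta,p^k\alpha)$ and $(p^k\beta,p^k\alpha')$ lie in $\GG_k$ for all
$0\le k\le K$.
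\end{lemma}

\begin{proof}
Let $\Gamma\subset\Gl_2(\ZZ)$ consist of the matrices whose lower left entry
is divisible by $p^K$. It is a subgroup of finite index, and
$\Delta_k\Gamma\Delta_k^{-1}\subset\Gl_2(\ZZ)$ for $0\le k\le K$. Take $a_i$
and $g_i$ for $y=x$. The sequence $c_i=(a_i,g_i\Gamma)$ takes finitely many
values and is not eventually periodic. So for every $m$ there are $i,j>m$ with
$$
c_{i-m}\ldots c_i=c_{j-m}\ldots c_j\quad\mbox{and}\quad c_{i+1}\ne c_{j+1}.
$$
The coset $g_{i+1}\Gamma$ is determined by $g_i\Gamma$ and $a_{i+1}$, so
$a_{i+1}\ne a_{j+1}$. Let $m\to\infty$ along a subsequence on which
$g_i\Gamma=g_j\Gamma$ is a fixed coset $g\Gamma$, and
$$
(g_i\infty,g_ix)\to(\beta_*,\alpha_*),\qquad
(g_j\infty,g_jx)\to(\beta_*,\alpha'_*).
$$
The partial quotients are bounded, so $\alpha_*$ and $\alpha_*'$ have
different integer parts. Put
$(\beta,\alpha,\alpha')=g^{-1}(\beta_*,\alpha_*,\alpha'_*)$. The matrices
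$\Delta_kg^{-1}g_i\Delta_k^{-1}$ and $\Delta_kg^{-1}g_j\Delta_k^{-1}$ lie in
$\Gl_2(\ZZ)$, and they show that the two pairs are in $\GG_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_square}]
Let $n$ be large in terms of $\delta$, and let $K$ be the largest integer with
$p^{3K}\le2^n$. Take $\beta,\alpha,\alpha'$ from Lemma~\ref{lem_fork}.

\medskip\noindent\emph{Step 1: a right special word for each $k\le K$.}
There is $h_k\in\Gl_2(\ZZ)$ such that in the triple
$$
(\beta_k,\alpha_k,\alpha'_k):=h_k\Delta_k(\beta,\alpha,\alpha')
$$
the pairs $(\beta_k,\alpha_k)$ and $(\beta_k,\alpha'_k)$ are reduced, and
$\alpha_k,\alpha'_k$ have different integer parts. To see this, apply (F2)
with $y=p^k\beta$ and then the map $z\mapsto-1/z$. This makes both pairs
reduced. Then apply $z\mapsto1/(z-a)$ for as long as the last two entries have
a common integer part $a$.

Let $u_k$ consist of the first $n$ partial quotients of $-\beta_k\in(0,1)$, in
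reverse order. By Lemma~\ref{lem_pairs}, $u_k$ has two different extensions to
the right in $\LL_k$.

For $k\le l$ the integer matrix $\gamma_{l,k}:=h_l\Delta_{l-k}h_k^{-1}$ maps
the $k$-th triple to the $l$-th. All partial quotients involved are at most
$\delta^{-1}$. So the triples lie in a compact set of triples of different
points, and this set depends only on $\delta$. Hence the M\"obius maps
$\gamma_{l,k}$ lie in a compact set $\mathcal C\subset\Pgl_2(\RR)$ which
depends only on $\delta$. As $|\det\gamma_{l,k}|=p^{l-k}$, the entries of
$\gamma_{l,k}$ are $\ll p^{K/2}$. For $l>k$ this matrix is not scalar.

Let $J$ be a set of indices $k\le K$ for which the words $u_k$ coincide. We
shall prove that $\#J\ll1$. Put $k_0=\min J$, $k_1=\max J$,
$\theta=\beta_{k_0}$ and $\gamma_l=\gamma_{l,k_0}$.

\medskip\noindent\emph{Step 2: the matrices $\gamma_l$, $l\in J$, commute.}
For $l\in J$ we have $|\gamma_l\theta-\theta|=|\beta_l-\beta_{k_0}|\ll2^{-n}$.
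Write
$\gamma_l=\left(\begin{smallmatrix}a_l&b_l\\c_l&d_l\end{smallmatrix}\right)$
and
$$
f_l(z)=c_lz^2+(d_l-a_l)z-b_l=(c_lz+d_l)(z-\gamma_lz).
$$
Then
\begin{equation}\label{eq_small}
|f_l(\theta)|\ll p^{K/2}2^{-n}.
\end{equation}
The partial quotients of $-\theta$ are at most $\delta^{-1}$. So a non-zero
integer polynomial $f$ of degree at most one with coefficients $\ll p^K$ has
$|f(\theta)|\gg p^{-K}$. Since $p^{2K}\le2^{2n/3}$ and $n$ is large, it cannot
satisfy $|f(\theta)|\ll p^K2^{-n}$. It follows that $f_l=0$ whenever $c_l=0$,
and that $c_{l'}f_l-c_lf_{l'}=0$ for all $l,l'\in J$. So the polynomials $f_l$
are proportional. This means that the traceless parts of the matrices
$\gamma_l$ are proportional, and these matrices commute.

\medskip\noindent\emph{Step 3: a progression of pairs.}
Fix an integer $m>8\delta^{-1}(\delta^{-1}+1)^4$. Choose a neighbourhood
$\mathcal U$ of the identity in $\Pgl_2(\RR)$ such that for
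$\gamma\in\mathcal U$, $0\le j\le m$ and $-1\le z\le\delta^{-1}+2$ we have
\begin{equation}\label{eq_near}
|\gamma^jz-z|\le\tfrac14,\qquad\tfrac12\le(\gamma^j)'(z)\le2 .
\end{equation}
Cover $\mathcal C$ by $M=M(\delta)$ sets $\mathcal C_i$ with
$\mathcal C_i\mathcal C_i^{-1}\subset\mathcal U$. Suppose that $\#J>mM$. Split
$[k_0,k_1]$ into $m$ equal intervals. By the pigeonhole principle there are
$l<l'$ in $J$ such that
$$
\gamma:=\gamma_{l',l}=\gamma_{l'}\gamma_l^{-1}\in\mathcal U
\quad\mbox{and}\quad e:=l'-l\le(k_1-k_0)/m .
$$

Put $\Pi=\gamma_{k_1}$ and regard $\ZZ^2$ as a set of row vectors. The group
$C=\ZZ^2/\ZZ^2\Pi$ is cyclic of order $p^{k_1-k_0}$. By Step 2, $\gamma$
commutes with $\Pi$, so it acts on $C$. Also
$\Pi=\gamma_{k_1,l'}\gamma_l\gamma$, so $\ZZ^2\Pi\subset\ZZ^2\gamma$, and the
image of $\gamma$ in $C$ has index $p^e$. As $C$ is cyclic, the image of
$\gamma^j$ has index $p^{je}$ for $0\le j\le m$. This is also the index of
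$\ZZ^2\gamma^j$ in $\ZZ^2$, so $\ZZ^2\Pi\subset\ZZ^2\gamma^j$.

The lattice $\ZZ^2\Delta_{je}h_{k_0}^{-1}$ also contains $\ZZ^2\Pi$ and has
index $p^{je}$. A cyclic group has only one subgroup of each index, so the two
lattices are equal. In other words
$\gamma^j\in\Gl_2(\ZZ)\,\Delta_{je}h_{k_0}^{-1}$. By Lemma~\ref{lem_fork},
\begin{equation}\label{eq_prog}
(\gamma^j\theta,\gamma^jy)\in\GG_{k_0+je}\qquad
\mbox{for } 0\le j\le m \mbox{ and } y\in\{\alpha_{k_0},\alpha'_{k_0}\}.
\end{equation}

\noindent\emph{Step 4: the progression comes too close to a rational number.}
The non-scalar commuting matrices $\gamma$ and $\Pi$ have the same fixed
points. If these were $\alpha_{k_0}$ and $\alpha'_{k_0}$, we would have
$|f_{k_1}(\theta)|\ge|\theta-\alpha_{k_0}|\,|\theta-\alpha'_{k_0}|\ge1$,
contrary to~\eqref{eq_small}. So we can choose $y$ in~\eqref{eq_prog} with
$\gamma y\ne y$.

Put $y_j=\gamma^jy$ and $\ell=|y_m-y_0|\le1/4$. By~\eqref{eq_near}, each ratio
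$(y_{j+1}-y_j)/(y_1-y_0)$ lies between $1/2$ and $2$. So the sequence
$y_0,\ldots,y_m$ is strictly monotone, and its gaps are at most $4\ell/m$.

The convergents of $y_0$ lie on alternate sides of it, and their denominators
grow by a factor of at most $\delta^{-1}+1$ at each step. Hence one of the
first two convergents $s/q$ with $q^2\ge1/\ell$ lies between $y_0$ and $y_m$,
and it has $q^2\le(\delta^{-1}+1)^4/\ell$. Choose $j$ with
$|y_j-s/q|\le4\ell/m$. By~\eqref{eq_near} we have $y_j-\gamma^j\theta\ge1/2$,
so $|\gamma^j\theta-s/q|\le2|y_j-\gamma^j\theta|$. Now~\eqref{eq_markov}
and~\eqref{eq_prog} give
$$
\frac{4\ell}{m}\ge\Bigl|y_j-\frac sq\Bigr|\ge\frac{\delta}{2q^2}
\ge\frac{\delta\,\ell}{2(\delta^{-1}+1)^4}.
$$
This contradicts the choice of $m$. Hence $\#J\le mM$.

\medskip\noindent\emph{Step 5: counting.}
Among $u_0,\ldots,u_K$ there are at least $(K+1)/(mM)\gg n/\log p$ different
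words. Fix $N$ and let $\LL=\LL_0\cup\ldots\cup\LL_N$. Every word of $\LL$ can
be extended to the right inside $\LL$. For $n_0(\delta)\le n<N$ we have
$K\le N$, so $\gg n/\log p$ words of length $n$ can be extended in two ways.
Summing over $n$ gives $Q(x,N)\gg N^2/\log p$ for $N\ge2n_0(\delta)$. For
smaller $N$ the same bound follows from $Q(x,N)\ge1$.
\end{proof}

\section{The Thue--Morse word. Proof of Theorem~\ref{th_tm}}

The second statement of the theorem follows from the first and
Proposition~\ref{prop_link}, because $w_{tm}$ is recurrent and so is a limit
word of such an $x$. Suppose that $(w_{tm},\vx)\in\lmad_\epsilon$. The point
$\vx$ is not rational by~\eqref{eq_pbad}, and it is not quadratic by
Theorem~\ref{th_quad}.

For $n\ge1$ put $X_n=A_{\mu^n(a)}$ and $Y_n=A_{\mu^n(b)}$. Then
$X_{n+1}=X_nY_n$ and $Y_{n+1}=Y_nX_n$. The matrices $X_n$ and $Y_n$ have
determinant one and the same trace $t_n\ge3$. We identify scalars with scalar
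matrices and write
$$
2X_n=t_n+S_n+R_n,\qquad 2Y_n=t_n+S_n-R_n,
$$
where $S_n=X_n+Y_n-t_n$ and $R_n=X_n-Y_n$ have trace zero. The determinant
conditions say that $(S_n\pm R_n)^2=t_n^2-4$. Hence $S_nR_n=-R_nS_n$ and
$S_n^2+R_n^2=t_n^2-4$. Multiplying out $X_nY_n$ and $Y_nX_n$ gives
$$
t_{n+1}=2+S_n^2,\qquad S_{n+1}=t_nS_n,\qquad R_{n+1}=R_nS_n .
$$
It follows that
\begin{equation}\label{eq_trace}
t_{n+2}-2=t_n^2(t_{n+1}-2),\qquad R_{n+2}=t_n(t_{n+1}-2)R_n ,
\end{equation}
\begin{equation}\label{eq_det}
\det R_n=t_{n+1}+2-t_n^2,\qquad\det R_{n+1}=-(t_{n+1}-2)\det R_n .
\end{equation}
The first formula in~\eqref{eq_trace} is the well-known trace map of the
Thue--Morse substitution. A direct computation gives
$t_2-2=(ab)^2+(a+b)^2$ and $\det R_1=(a-b)^2\ne0$. In particular $t_n-2$ is a
sum of two squares for all $n\ge2$. For a matrix $M$ we write $|M|_p$ for the
largest $p$-adic norm of its entries.

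\medskip\noindent{\bf Case 1: $p$ divides $t_n-2$ for some $n\ge2$.}
By~\eqref{eq_trace} the same holds for all larger $n$. Moreover for large $n$
\begin{equation}\label{eq_disc}
|t_n-2|_p<p^{-2/(p-1)}\quad\mbox{and}\quad|t_n|_p=|2|_p .
\end{equation}
For $p\ge5$ this is immediate. For $p=3$ it holds because a sum of two squares
which is divisible by $3$ is divisible by $9$. For $p=2$ the numbers $t_n$ are
eventually even, so $|t_n-2|_2\to0$ by~\eqref{eq_trace}. Now
$$
\frac{|R_{n+2}|_p}{|S_{n+2}|_p}
=\frac{|t_{n+1}-2|_p}{|t_{n+1}|_p}\cdot\frac{|R_n|_p}{|S_n|_p},
$$
and hence $|R_n|_p/|S_n|_p\to0$.

In the rest of this case $n$ is large and implied constants do not depend on
$n$. Each $S_n$ is a multiple of the non-scalar rational matrix $S_1$. The
point $\vx$ is neither rational nor quadratic, so it is not an eigenvector of
$S_1$. Therefore $|\det(\vx S_n,\vx)|_p\gg|S_n|_p$, and so
$d(\vx X_n,\vx)\gg|S_n|_p$.

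Let $\lambda$ be an eigenvalue of $X_n$. Since
$(\lambda-1)^2=\lambda(t_n-2)$, we get $|\lambda-1|_p<p^{-1/(p-1)}$
from~\eqref{eq_disc}. The $p$-adic logarithm is an isometry on this disc, so
$|\lambda^{2j}-1|_p=|j|_p|\lambda^2-1|_p$. By the Cayley--Hamilton theorem,
$$
d(\vx X_n^j,\vx)
=\Bigl|\frac{\lambda^j-\lambda^{-j}}{\lambda-\lambda^{-1}}\Bigr|_p
d(\vx X_n,\vx)=|j|_p\,d(\vx X_n,\vx).
$$
Taking for $j\le12p^3$ the order of $X_n$ modulo $2p\ZZ_p$, we see that
$r(\langle X_n\rangle,\vx)\gg|S_n|_p$. By Theorem~\ref{th_core} there is
$j\ge0$ such that a ball of radius $\gg|S_n|_p$ about $\vx X_n^j$ misses
$\pbad_\epsilon$.

However, the matrix of the prefix of $w_{tm}$ of length $2^nj$ is a product of
$j$ factors, each equal to $X_n$ or $Y_n$. It differs from $X_n^j$ by a matrix
of norm at most $|R_n|_p$. So there is a point of $\pbad_\epsilon$ within
$|R_n|_p$ of $\vx X_n^j$. For large $n$ this is a contradiction.

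\medskip\noindent{\bf Case 2: $p$ does not divide $t_n-2$ for any $n\ge2$.}
By~\eqref{eq_trace} every $t_n$ is a $p$-adic unit. By~\eqref{eq_det},
$|\det R_n|_p$ is a positive constant. Let $(X,Y)$ be any $p$-adic limit point
of the sequence $(X_n,Y_n)$. We first show that the group $G$ generated by $X$
and $Y$ is finite.

Let $F$ be the compact set of points $\vy$ with
$(w_{tm},\vy)\in\lmad_\epsilon$. Suppose that $va$ is a prefix of $w_{tm}$.
Then so is $\mu^n(v)\mu^n(a)$. Hence along a subsequence
$$
\TT^{2^n|v|}(w_{tm},\vy)\to(w_{tm},\vy M_v),
$$
where $M_v$ is obtained from $v$ by substituting $X$ for $a$ and $Y$ for $b$.
Thus $FM_v\subset F$. An isometry of a compact metric space into itself is
onto, so $FM_v=F$. We may take $v=abb$, $abbab$ and $abbaba$, and the three
resulting matrices generate $G$. Therefore
$\vx G\subset F\subset\pbad_\epsilon$. By Theorem~\ref{th_core} this orbit has
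at most $12p^3$ points.

The matrix $XY-YX$ is a limit of matrices $R_{n+1}$, so it is invertible.
Hence $X$ and $Y$ have no common eigenvector. Neither of them interchanges two
points, because their traces are not zero. So the orbit has at least three
points, and only $\pm\Id$ can fix all of them. Thus $G$ is finite, of order
bounded in terms of $p$.

It follows that every limit point of $(t_n)$ has the form $\zeta+\zeta^{-1}$,
where $\zeta$ is a root of unity of bounded order. So the set $E$ of limit
points of $\tau_n=(t_n,t_{n+1})$ in $\ZZ_p^2$ is finite. It contains no
$\tau_n$, because $t_n$ is an integer greater than $2$.

Let $p$ be odd. We have $\tau_{n+1}=\Phi(\tau_n)$, where
$\Phi(s,t)=(t,\,s^2(t-2)+2)$, and so $\Phi(E)\subset E$. The Jacobian
determinant $-2s(t-2)$ is a unit at $\tau_n$. Therefore $\Phi$ preserves the
distance from $\tau_n$ to any point congruent to it modulo $p$. For large $n$
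the distance from $\tau_n$ to $E$ is less than one, and less than the distance
between any two points of $E$. From then on it stays constant. This is
impossible, because it is positive and tends to zero.

Finally let $p=2$. For $n\ge2$ the number $t_n-2$ is an odd sum of two
squares, so $t_n\equiv3\pmod4$. A root of unity of degree at most two over
$\QQ_2$ has order dividing $4$ or $6$. So every limit point of $(t_n)$ is one
of $0,\pm1,\pm2$, and hence $t_n\to-1$. Then $\det R_n\to0$
by~\eqref{eq_det}, although its norm is a positive constant. This completes
the proof.\qed

\begin{thebibliography}{99}

\bibitem{ANL}
F. Adiceam, E. Nesharim and F. Lunnon, On the $t$-adic Littlewood conjecture.
{\it Duke Math. J.} V. 170 pp. 2371--2419, 2021.

\bibitem{B}
D. Badziahin, On continued fraction expansion of potential counterexamples to
$p$-adic Littlewood conjecture. Preprint, arXiv:1406.3594, 2014.

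\bibitem{BBEK}
D. Badziahin, Y. Bugeaud, M. Einsiedler and D. Kleinbock, On the complexity of
a putative counterexample to the $p$-adic Littlewood conjecture.
{\it Compositio Math.} V. 151 pp. 1647--1662, 2015.

\bibitem{BPZ}
D. Badziahin, V. Pavlenkov and E. Zorin, Positive logarithmic Hausdorff
measures of exceptional sets for the $p$-adic and $t$-adic Littlewood
conjectures. Preprint, arXiv:2608.22078, 2026.

\bibitem{BKN}
J. Blackman, S. Kristensen and M. J. Northey, A note on the base-$p$
expansions of putative counterexamples to the $p$-adic Littlewood conjecture.
{\it Expo. Math.} V. 42, article 125548, 2024.

\bibitem{BDM}
Y. Bugeaud, M. Drmota and B. de Mathan, On a mixed Littlewood conjecture in
Diophantine approximation. {\it Acta Arith.} V. 128 pp. 107--124, 2007.

\bibitem{CSD}
J. W. S. Cassels and H. P. F. Swinnerton-Dyer, On the product of three
homogeneous linear forms and indefinite ternary quadratic forms.
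{\it Philos. Trans. Roy. Soc. London Ser. A} V. 248 pp. 73--96, 1955.

\bibitem{EK}
M. Einsiedler and D. Kleinbock, Measure rigidity and $p$-adic Littlewood-type
problems. {\it Compositio Math.} V. 143 pp. 689--702, 2007.

\bibitem{HW}
G. H. Hardy and E. M. Wright, An introduction to the theory of numbers, fifth
edition. Oxford University Press, Oxford, 1979.

\bibitem{LS}
L. Lai and J. Sprang, On the $P(t)$-adic Littlewood conjecture in odd
characteristics. Preprint, arXiv:2606.00633, 2026.

\bibitem{Lo}
M. Lothaire, Algebraic combinatorics on words. Cambridge University Press,
Cambridge, 2002.

\bibitem{MT}
B. de Mathan and O. Teuli\'e, Probl\`emes diophantiens simultan\'es.
{\it Monatsh. Math.} V. 143 pp. 229--245, 2004.

\end{thebibliography}
\end{document}
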